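\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand \End {\mathrm{End}}
\newcommand \ad {\mathrm{ad}}
\newcommand \reg {\mathrm{reg}}
\newcommand \bbp {\mathbb P}
\newcommand \E {\mathbb E}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jordan blocks and the Lefschetz conjecture]{Jordan blocks of a general linear form and the Lefschetz conjecture for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that Artinian complete intersections in characteristic zero have the Weak and Strong Lefschetz Properties. We do not settle this conjecture, but we show that it is equivalent to several statements that look very different from it. We first prove a second order form of the Socle Lemma: the Jordan decomposition of a general linear form on any graded module of finite length carries commuting operators which satisfy the polarized equations of the module. A complete intersection then has the Strong Lefschetz Property exactly when all of its Jordan blocks have lengths of the same parity. We go on to show that the full conjecture follows from either of two asymptotic estimates, one for the first reduction number and one for the length of a general hyperplane section. In the other direction, it implies a codimension bound for the loci of special linear forms.
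\end{abstract}

\maketitle

\section{Introduction}

Ahn and Migliore \cite{AM} showed that the growth of the Hilbert function of a zero-dimensional scheme $Z$ has geometric consequences as soon as one passes the second reduction number $r_2(R/I_Z)$. This number is hard to compute in general, and it is immediate when the Artinian reduction has the Weak Lefschetz Property (WLP). They found that uniform position does not force WLP, and they asked about sections of smooth arithmetically Cohen-Macaulay curves. It is now known that even Gorenstein domains can have non-unimodal $h$-vectors \cite{HM}. The main case which remains is that of complete intersections, where WLP and the Strong Lefschetz Property (SLP) are conjectured to hold in characteristic zero \cite{RRR}.

Both properties hold for monomial, hence for general, complete intersections \cite{S,W}, and WLP holds in codimension three \cite{HMNW}. For $n\geq 5$ forms of degree $d$, multiplication by a general linear form is injective into degrees up to $(3d-1)/2$ \cite{BMMN2}, and there is a similar bound for $n=4$ \cite{BMMN}. The conjecture predicts injectivity up to degree $n(d-1)/2$. In positive characteristic it fails even for generic reductions of complete intersection domains \cite{AKOPP}.

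This paper falls short of deciding the conjecture, and it does not establish WLP for any new complete intersection. What it provides is a description of the obstruction, and a determination of how much a proof would have to accomplish.

Section \ref{prelim} collects the facts that we need about Jordan blocks and Ulrich modules. A block running from degree $a$ to degree $b$ is assigned the \emph{level} $a+b$. For a complete intersection of socle degree $s$, SLP means that all levels equal $s$.

In section \ref{general} we study an arbitrary graded module of finite length. The Socle Lemma of Huneke and Ulrich \cite{HU}, like the Grauert--M\"ulich theorem, comes from moving a general linear form to first order. Moving it to second order gives Theorem \ref{structure}. Each linear form yields two operators which raise the level by one. All of these operators commute, and they satisfy the polarizations of every equation of the module.

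Section \ref{CI} applies this to complete intersections. The levels have no gaps, and SLP holds if and only if the operators vanish. This happens if and only if all blocks have lengths of the same parity (Theorem \ref{parity}).

Section \ref{WLP} contains the main result, Theorem \ref{main}. Fix a bound on the degrees of the generators and let the codimension grow. Then SLP for all such complete intersections is equivalent to each of the estimates
\[
r_1(A)\leq \left(\tfrac12+o(1)\right)s
\qquad\hbox{and}\qquad
\dim A/LA\leq (1+o(1))\max_i\dim A_i ,
\]
where $L$ is a general linear form. In particular, no asymptotically sharp partial result lies between a linear range and the full conjecture. The same holds within the class of Jacobian rings of smooth hypersurfaces of a given degree. Finally, Theorem \ref{special} shows that the conjecture is also equivalent to a statement about linear forms which are not general.

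\section{Preliminaries}\label{prelim}

Let $K$ be an algebraically closed field of characteristic zero and let $R=K[x_1,\ldots,x_n]$. Let $M$ be a graded $R$-module of finite length and let $L\in R_1$. As a graded $K[L]$-module, $M$ is a direct sum of cyclic modules, which we call \emph{strings}. We write $[a,b]$ for a string with basis $v,Lv,\ldots,L^{b-a}v$, where $\deg v=a$.

The list of strings is the Jordan degree type of \cite{IMM}. It is determined by the ranks of the maps $L^r:M_i\to M_{i+r}$, so it is constant on a dense open subset $U\subset R_1$. We call $L$ \emph{general} if $L\in U$.

\begin{Def}
The string $[a,b]$ has \emph{length} $b-a+1$ and \emph{level} $a+b$. Its basis vector of degree $i$ has \emph{weight} $2i-a-b$.
\end{Def}

Fix a decomposition into strings. Let $e$ be multiplication by $L$, and let $h$ multiply each basis vector by its weight. There is an operator $f$ of degree $-1$ such that $(e,h,f)$ is an $\mathfrak{sl}_2$-triple for which the strings are irreducible. An operator of degree $k$ and $\ad\,h$-weight $w$ changes the level by $2k-w$.

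For the sum of two linear forms on a tensor product over $K$, the Clebsch--Gordan formula reads
\begin{equation}\label{CG}
[a,b]\otimes[a',b']=\bigoplus_{i=0}^{\min(b-a,\,b'-a')}[a+a'+i,\;b+b'-i].
\end{equation}
Thus levels add. A general linear form on a tensor product of algebras may be taken to be a sum of general linear forms on the factors.

By a \emph{complete intersection} we mean an Artinian algebra $A=R/(F_1,\ldots,F_n)$, where $\deg F_i=d_i$ and $2\leq d_1\leq\cdots\leq d_n$. Its socle degree is $s=\sum(d_i-1)$, and its Hilbert function is symmetric and unimodal. Let $L$ be general. We will use the following standard facts.
\begin{itemize}
\item By duality, the list of strings is invariant under $[a,b]\mapsto[s-b,s-a]$.
\item $A$ has SLP if and only if every string has level $s$.
\item The reduction number $r_1(A)=\max\{j:(A/LA)_j\neq0\}$ is the largest initial degree of a string, and $\dim A/LA$ is the number of strings.
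\item $A$ has WLP if and only if $r_1(A)\leq s/2$. In this case $\dim A/LA=\max_i\dim A_i$.
\end{itemize}

A theorem of Herzog, Ulrich and Backelin \cite{HUB} says that every standard graded complete intersection ring, of any dimension, has a graded Ulrich module. This is a nonzero maximal Cohen-Macaulay module, generated in degree $0$, whose quotient by any linear system of parameters is concentrated in degree $0$.

\begin{Lem}\label{mean}
Let $A$ be a complete intersection and let $N\neq0$ be a homogeneous ideal of $A$. Then
\[
\sum_i i\dim N_i\geq \frac s2\dim N .
\]
\end{Lem}

\begin{proof}
Consider
\[
T=K[x_1,\ldots,x_n,y_1,\ldots,y_n]/(F_1-y_1^{d_1},\ldots,F_n-y_n^{d_n}).
\]
This is a complete intersection of dimension $n$, and both the $x_i$ and the $y_i$ form linear systems of parameters. An Ulrich module $P$ over $T$ is free over $K[x]$ and over $K[y]$, of the same rank $q$, with generators in degree $0$. Put $B=K[y]/(y_1^{d_1},\ldots,y_n^{d_n})$. Then
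\[
A^q\cong P/(F_1,\ldots,F_n)P=P/(y_1^{d_1},\ldots,y_n^{d_n})P\cong B^q .
\]
The $y_i$ act on $A^q$ by matrices with entries in $A$. Hence $N^q$ is a graded $B$-submodule of $B^q$. Its initial module is a direct sum of monomial ideals of $B$ with the same Hilbert function, so it is enough to treat a monomial ideal of $B$.

The indicator function of such an ideal and the degree are both increasing functions on $\prod\{0,\ldots,d_i-1\}$. By the Chebyshev--Harris inequality their covariance for the uniform measure is nonnegative. Since the mean degree on this set is $s/2$, the result follows.
\end{proof}

The idea of comparing a complete intersection with a monomial one through commuting linear forms with noncommutative coefficients is taken from the recent work on the Eisenbud--Green--Harris conjecture \cite{O}.

\section{The strings of a general linear form}\label{general}

In this section $M$ is any graded module of finite length, $L$ is general, and a decomposition into strings is fixed. We identify $x\in R_1$ with the operator that it induces on $M$, and we write $x=\sum_w x_w$ for its decomposition by $\ad\,h$-weights. Set
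\[
\xi(x)=x_1,\qquad \eta(x)=[f,x_1].
\]
These operators have degrees $1$ and $0$, and they depend linearly on $x$. Both vanish for $x=L$, which has weight $2$.

\begin{Thm}\label{structure}
With this notation the following hold.
\begin{enumerate}
\item[(a)] $x_w=0$ for all $x\in R_1$ and all $w\leq0$.
\item[(b)] $\xi(x)$ and $\eta(x)$ map a string $[a,b]$ into the sum of the strings of types $[a+1,b]$ and $[a,b+1]$.
\item[(c)] All of the operators $\xi(x)$ and $\eta(y)$, for $x,y\in R_1$, commute with one another.
\item[(d)] If a form $F$ annihilates $M$, then for all $u,t\in K$ we have $F(z_1,\ldots,z_n)=0$, where $z_j$ is the operator $u\xi+t\eta$ attached to the $j$-th variable.
\end{enumerate}
\end{Thm}

\begin{proof}
We regard $\End_K(M)$ as an $\mathfrak{sl}_2$-module. Recall that $\ad\,e$ is injective on negative weights. Recall also that a vector of weight $0$ which lies in both the kernel and the image of $\ad\,e$ is zero.

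Let $G=\prod GL(M_i)$. Two operators of degree one are conjugate under $G$ exactly when they have the same strings. Since $L$ is general, the formal arc $e+tx$ lies in the orbit of $e$. The orbit map is smooth in characteristic zero, so this arc lifts to an arc in $G$ through the identity. Write the lift as $\exp(t\alpha+t^2\beta)$ modulo $t^3$. Comparing coefficients gives
\begin{equation}\label{orders}
[\alpha,e]=x,\qquad [\beta,e]+\tfrac12[\alpha,x]=0 .
\end{equation}

Since $x$ commutes with $e$, so does every $x_w$, and therefore $x_w=0$ for $w<0$. By the first equation in (\ref{orders}), $x_0$ also lies in the image of $\ad\,e$. Thus $x_0=0$, which proves (a).

Write $\xi=\xi(x)$ and $\eta=\eta(x)$. We have $[e,\xi]=0$ and $[e,\eta]=\xi$. Hence $\xi$ and $\eta$ either vanish or span a two-dimensional irreducible representation. By the Clebsch--Gordan formula they send a string of length $r$ into strings of lengths $r\pm1$. Both raise the level by one, and (b) follows.

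We now prove (c). The first equation in (\ref{orders}) gives $[e,\alpha_w]=-x_{w+2}$. By injectivity, $\alpha_w=0$ for $w\leq-2$ and $\alpha_{-1}=-\eta$. So the component of weight $0$ of $[\alpha,x]$ is $-[\eta,\xi]$. By the second equation this component lies in the image of $\ad\,e$. It also lies in the kernel, because
\[
[e,[\eta,\xi]]=[\xi,\xi]=0.
\]
Hence $[\eta(x),\xi(x)]=0$ for every $x$. Polarizing, we get
\begin{equation}\label{sym}
[\eta(x),\xi(y)]+[\eta(y),\xi(x)]=0 .
\end{equation}

On the other hand, the component of weight $2$ of the identity $[x,y]=0$ is $[\xi(x),\xi(y)]=0$. Applying $\ad\,f$ gives
\[
[\eta(x),\xi(y)]-[\eta(y),\xi(x)]=0.
\]
Together with (\ref{sym}) this shows that $[\eta(x),\xi(y)]=0$. One more application of $\ad\,f$ gives $[\eta(x),\eta(y)]=0$.

For (d), let $k=\deg F$. By (a), the component of weight $k$ of the zero operator $F$ is obtained by replacing each variable by its $\xi$. This is the case $(u,t)=(1,0)$. Conjugation by $\exp(tf)$ sends $\xi(x)$ to $\xi(x)+t\eta(x)$. The remaining cases follow by homogeneity and density.
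\end{proof}

\begin{Remk}
Part (a) is a first order statement of a familiar kind. It is close to the Socle Lemma \cite{HU} and to the arguments on generic Jordan type in \cite{FPS}. The new point is the second order identity (\ref{sym}). It makes $M$ an $SL_2$-equivariant module over the symmetric algebra of $(R_1/KL)\otimes K^2$.
\end{Remk}

Let $M^{\leq c}$ denote the sum of the strings of level at most $c$.

\begin{Coro}\label{gap}
We have $R_1\cdot M^{\leq c}\subset M^{\leq c+1}$. If every $\xi(x)$ vanishes on the strings of level $c$, then $M^{\leq c}$ is an $R$-submodule. In particular this is so when no string has level $c+1$.
\end{Coro}

\begin{proof}
The operator $x_w$ changes the level by $2-w$. By Theorem \ref{structure} (a), the only component of $x$ which raises the level is $\xi(x)$, and it raises it by one.
\end{proof}

\begin{Ex}
Let $M=K[x,y]/(x,y)^d$ and $L=x$. The monomial $y^i$ generates the string $[i,d-1]$. The levels are consecutive, and $\xi(y)=y$ is nonzero for $d\geq2$.

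For $M=K[x,y]/(x^2,xy,y^5)$ the strings are $[0,4]$ and $[1,1]$. The level $3$ is missing, and the submodule given by Corollary \ref{gap} is the ideal $(x)$.
\end{Ex}

\section{Application to complete intersections}\label{CI}

The second of these examples has no analog among complete intersections.

\begin{Thm}\label{parity}
Let $A$ be a complete intersection of socle degree $s$ and let $L$ be general. The levels of the strings are all the integers in an interval $[s-\gamma,s+\gamma]$, for some $\gamma\geq0$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ has SLP.
\item[(b)] $\xi(x)=0$ for all $x\in R_1$.
\item[(c)] All Jordan blocks of $L$ have lengths of the same parity.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that some string has level $c<s$. The mean degree of a string is half of its level, so $A^{\leq c}$ has mean degree less than $s/2$. By Lemma \ref{mean} it is not an ideal. Corollary \ref{gap} then shows that some $\xi(x)$ is nonzero on the strings of level $c$, and that some string has level $c+1$. Since the set of levels is symmetric about $s$, the first assertion follows.

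If (a) holds, all levels equal $s$. Then (b) holds because $\xi(x)$ raises the level, and (c) holds because the length of a string is congruent to its level plus one modulo $2$.

If (a) fails, then $\gamma\geq1$. We have just seen that some $\xi(x)$ is then nonzero. There are also strings of levels $s-1$ and $s$, and their lengths have opposite parities.
\end{proof}

We will need a numerical measure of the failure of SLP. Choose a vector uniformly at random from a basis of $A$ adapted to the strings. Let $i$ be its degree, $w$ its weight and $s+\lambda$ its level, so that $2i-s=w+\lambda$. The variance of $i$ is $\sigma^2=\sum_j(d_j^2-1)/12$. Define
\[
\delta(A)=\frac{\E(\lambda^2)}{4\sigma^2}.
\]
Then $\delta(A)=0$ if and only if $A$ has SLP. On each string $\lambda$ is constant and $w$ has mean zero. Hence $\E(w\lambda)=0$, and
\begin{equation}\label{variance}
\E(w^2)=4\sigma^2\,(1-\delta(A)).
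\end{equation}

\begin{Prop}\label{half}
For every complete intersection, $\delta(A)\leq\frac12$.
\end{Prop}

\begin{proof}
The operator $x_k$ changes $i-\lambda$ by $k-1$, and $k\geq1$ by Theorem \ref{structure} (a). So for each integer $t$, the basis vectors with $i-\lambda\geq t$ span an ideal of $A$. By Lemma \ref{mean}, the sum of $i-s/2$ over these vectors is nonnegative. Adding these inequalities over $t$, and using $\E(i-s/2)=0$, we obtain
\[
0\leq\E\big((i-s/2)(i-\lambda)\big)=\sigma^2-\tfrac12\E(\lambda^2).
\qedhere
\]
\end{proof}

\section{The connection to the Weak Lefschetz Property}\label{WLP}

The use of tensor products to pass between the two Lefschetz properties is classical (cf.\ \cite{book}). We now show that a single failure of SLP, however small, produces failures of WLP of a fixed relative size.

\begin{Prop}\label{amplify}
Let $A$ be a complete intersection of socle degree $s$, and let $\gamma$ be as in Theorem \ref{parity}.
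\begin{enumerate}
\item[(a)] For every $N\geq1$ we have $r_1(A^{\otimes 2N})=N(s+\gamma)$. A general linear form fails to have maximal rank on $(A^{\otimes2N})_j$ exactly when $N(s-\gamma)\leq j<N(s+\gamma)$.
\item[(b)] If $L_N$ is a general linear form of $A^{\otimes N}$, then
\[
\lim_{N\to\infty}\frac{\dim A^{\otimes N}/(L_N)}{\max_j\dim(A^{\otimes N})_j}=\frac1{\sqrt{1-\delta(A)}} .
\]
This limit is at most $\sqrt2$, and it equals $1$ if and only if $A$ has SLP.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $[a,b]$ be a string of level $s+\gamma$. By (\ref{CG}), $A\otimes A$ has the string $[a+b,a+b]$. Hence $A^{\otimes2N}$ has the string $[m,m]$, where $m=N(s+\gamma)$. No string begins after degree $m$, since every level is at most $2m$. Thus $r_1(A^{\otimes2N})=m$.

The quotient by a general linear form is a standard graded algebra, so it is nonzero in all degrees $\leq m$. Therefore multiplication from degree $j$ fails to be surjective exactly when $-1\leq j<m$. By duality it fails to be injective exactly when $2Ns-m\leq j\leq 2Ns$. This proves (a).

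For (b), the degree and the weight on $A^{\otimes N}$ are distributed as sums of $N$ independent copies of $i$ and of $w$. Put $l=\dim A$. The variable $i$ takes every value from $0$ to $s$. Gnedenko's local limit theorem \cite{GK} therefore gives
\[
\max_j\dim(A^{\otimes N})_j\sim\frac{l^N}{\sqrt{2\pi N\sigma^2}} .
\]

Each string contains exactly one basis vector of weight $0$ or $1$. The variable $w$ has mean zero. It takes two values which differ by $2$, since $A$ has a string of length at least two, so its lattice span is $1$ or $2$. In the first case each of the weights $0$ and $1$ has probability asymptotic to $(2\pi N\,\E(w^2))^{-1/2}$. In the second case only one of them occurs, with twice this probability. In both cases
\[
\dim A^{\otimes N}/(L_N)\sim\frac{2\,l^N}{\sqrt{2\pi N\,\E(w^2)}} .
\]
Now apply (\ref{variance}) and Proposition \ref{half}.
\end{proof}

The following is our main result.

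\begin{Thm}\label{main}
Let $\mathcal C$ be a class of complete intersections which is closed under tensor products. In what follows $L$ is general and $s$ is the socle degree of $A$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $A\in\mathcal C$ has SLP.
\item[(b)] Every $A\in\mathcal C$ has WLP.
\item[(c)] For every $\epsilon>0$, every $A\in\mathcal C$ of sufficiently large codimension satisfies $r_1(A)\leq(\frac12+\epsilon)s$.
\item[(d)] For every $\epsilon>0$, every $A\in\mathcal C$ of sufficiently large codimension satisfies $\dim A/LA\leq(1+\epsilon)\max_j\dim A_j$.
\item[(e)] For every $A\in\mathcal C$, all Jordan blocks of $L$ have lengths of the same parity.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) and (d). The equivalence of (a) and (e) is Theorem \ref{parity}.

Suppose that some $A\in\mathcal C$ fails SLP. Then $\gamma\geq1$ and $\delta(A)>0$. The algebra $A^{\otimes2N}$ has socle degree $2Ns$, and by Proposition \ref{amplify} (a) its reduction number is $(\frac12+\frac{\gamma}{2s})\cdot2Ns$. So (c) fails. By Proposition \ref{amplify} (b), condition (d) fails as well.
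\end{proof}

\begin{Remk}
The theorem applies to the complete intersections whose generators have degree at most $D$, and to those generated in a single degree $d$. It also applies to the Jacobian rings of smooth hypersurfaces of a fixed degree, since the Jacobian ring of $F(x)+G(y)$ is the tensor product of those of $F$ and $G$.

Each complete intersection is the general Artinian reduction of a zero-dimensional complete intersection scheme $Z$, namely the cone over it, and $\reg(I_Z)=s+1$. So in the language of \cite{AM}, the Strong Lefschetz conjecture says exactly that
\[
r_2(R/I_Z)\leq\left(\tfrac12+o(1)\right)\reg(I_Z)
\]
for such schemes, as the codimension grows and the degrees of the generators stay bounded. We stress that $Z$ must be allowed to be non-reduced. We do not know whether the reduced case implies the general one.
\end{Remk}

Our last result goes in the opposite direction. For a complete intersection $A$ and an integer $j$, consider the closed set
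\[
\Sigma_j(A)=\{[L]\in\bbp(R_1):(A/LA)_j\neq0\}.
\]
WLP says that $\Sigma_j(A)$ is a proper subset when $2j>s$.

\begin{Thm}\label{special}
Fix $D\geq2$, and let $\mathcal C$ be the class of all complete intersections with generators of degree at most $D$. The conditions of Theorem \ref{main} are equivalent to the following.
\begin{enumerate}
\item[(f)] For every $A\in\mathcal C$ of codimension $n$ and every $m$ with $0\leq m\leq n-1$, the set $\Sigma_j(A)$ is empty or has codimension greater than $m$ whenever
\[
2j>s+m(d_n+n-2).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
The case $m=0$ of (f) is (b). Conversely, assume (b). Consider the Segre product
\[
Q=\bigoplus_k A_k\otimes K[z_0,\ldots,z_m]_k=S/J,
\]
where $S$ is the polynomial ring on $R_1\otimes K[z]_1$.

The quadrics of $J$ include those defining $\bbp^{n-1}\times\bbp^m$, which has codimension $m(n-1)$. For $i<n$, the forms of $J$ of degree $d_i$ define a subset of $V(F_1,\ldots,F_i)\times\bbp^m$, which has codimension $m(n-1)+i$. The forms of degree $d_n$ have no common zero. By prime avoidance, $J$ contains a regular sequence consisting of $m(n-1)$ quadrics, one form of each of the degrees $d_1,\ldots,d_{n-1}$, and $m+1$ forms of degree $d_n$. Thus $Q$ is a quotient of some $A'\in\mathcal C$ of socle degree
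\[
s'=m(n-1)+s+m(d_n-1)=s+m(d_n+n-2).
\]

Let $L'=\sum_k L_k\otimes z_k$ be a general linear form of $S$, and let $2j>s'$. By (b) we have $(A'/L'A')_j=0$, and hence $(Q/L'Q)_j=0$. For $0\neq p\in K^{m+1}$, evaluation at $z=p$ is a surjection $Q\to A$ which takes $L'$ to $\sum p_kL_k$. So $\Sigma_j(A)$ does not meet the $m$-plane spanned by $L_0,\ldots,L_m$. A nonempty closed set of codimension at most $m$ meets every $m$-plane, and (f) follows.
\end{proof}

\begin{Ex}
Let $A=R/(x_1^d,\ldots,x_n^d)$, and let $L$ be a general linear form in the first $n-m$ variables. These forms fill a linear space of codimension $m$. The algebra $A/LA$ is the tensor product of a hyperplane section of a monomial complete intersection in $n-m$ variables with $m$ copies of $K[x]/(x^d)$. By \cite{S}, its top degree is $\lfloor(s+m(d-1))/2\rfloor$.

So the factor $d_n+n-2$ in (f) cannot be replaced by anything smaller than $d_n-1$, and (f) is sharp to first order for fixed $n$ and large degree. In particular, to disprove the conjecture it would be enough to find one complete intersection having a hypersurface of linear forms that fail to be surjective in some degree greater than $(s+d_n+n-2)/2$.
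\end{Ex}

\end{document}
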